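\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\e}{{\mathbf e}}

\begin{document}

\title{\bf Minimal Niven numbers and sparse multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{\textbf{Mathematics Subject Classification:} 11A63, 11N25, 11N37.}
\footnotetext{\textbf{Key Words:} sum of digits, Niven numbers, Hamming weight.}

\begin{abstract}
Let $a_k$ be the least positive multiple of $k$ with exactly $k$ binary
ones. Fredricksen, Ionascu, Luca and St\u anic\u a proved that, for almost
all odd $k$, the number $a_k$ has at most $\exp(4000(\log\log\log k)^3)$
binary zeros. We give a short elementary proof of a stronger statement: the
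number of zeros is bounded on average over odd $k$.
\end{abstract}

\section{Motivation}

Write $s_q(n)$ for the sum of the base $q$ digits of $n$. When $s_q(n)$
divides $n$, one calls $n$ a {\em $q$-Niven number}. Thus $21=(10101)_2$ is a
Niven number in both base $10$ and base $2$. The counting function of these
numbers was estimated by De Koninck, Doyon and K\'atai \cite{DDK} and by
Mauduit, Pomerance and S\'ark\"ozy \cite{MPS}. Fredricksen, Ionascu, Luca and
St\u anic\u a \cite{FILS} studied the least positive multiple $a_k$ of $k$
with $s_q(a_k)=k$, together with the quotient $c_k=a_k/k$. Until
Section~\ref{sec:all}, we take $q=2$ and write $s=s_2$.

Following \cite{FILS}, let $\cC_m$ be the set of odd positive integers $k$
for which
\begin{equation}\label{eq:Cm}
2^{k+m}-1\equiv 2^{j_1}+\cdots+2^{j_m}\pmod k
\end{equation}
has a solution with $0\le j_1<\cdots<j_m\le k+m-2$. The difference of the two
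sides is then a multiple of $k$ with $k$ binary ones, so $a_k<2^{k+m}$. The
main theorem of \cite{FILS} (Theorem~9, with Remark~10) says that
$k\in\cC_{m(k)}$ for all but $O(x/\log\log\log x)$ odd $k\le x$, where
\[
m(k)=\lfloor\exp(4000(\log\log\log k)^3)\rfloor .
\]
Its proof removes seven exceptional sets by means of Brun's sieve, the
Brun--Titchmarsh inequality and estimates for smooth numbers, and then
applies a theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}.

Here we show that only $O(x/m)$ odd $k\le x$ lie outside $\cC_m$, uniformly
in $m$ (Theorem~\ref{thm:main}). The one estimate on primes that we quote is
Mertens' bound
\begin{equation}\label{eq:mertens}
\prod_{p\le y}\Bigl(1+\frac1p\Bigr)\ll\log y\qquad(y\ge2).
\end{equation}
Section~\ref{sec:red} reduces the problem to bounding
\[
M(k)=\min_{n\ge1}s(nk),
\]
and Sections~\ref{sec:primes} and \ref{sec:mean} prove that $M(k)$ is bounded
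on average. The main theorem follows in Section~\ref{sec:main}.
Section~\ref{sec:all}, which is independent of the rest, gives quick proofs
of the general upper bounds in \cite{FILS}.

For primes, the function $M$ was studied by Shparlinski \cite{Sh} and
Elsholtz \cite{El}, among others. The closest earlier work is that of
Ionascu, Luca and Merino \cite{ILM}. They proved that the mean of $M(k)$ over
$k\le x$ is $O((\log\log x)^3)$ and conjectured that it is bounded. Combined
with Lemma~\ref{lem:red} below, their estimate also yields the theorem of
\cite{FILS}. However, it still needs the Brun--Titchmarsh inequality and
smooth numbers, as well as Hart's theorem \cite{Ha} on sumsets of
multiplicative subgroups.

From \cite{FILS} and \cite{ILM} we keep the plan of splitting $k$ into a
small factor and a squarefree factor whose primes can be treated separately.
We bound the cost of the small factor as in \cite{ILM}. Besides
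Lemma~\ref{lem:red}, two changes make the proof short. First, exponential
sums are needed only for most primes, and for those an elementary count
replaces \cite{BGK} and \cite{Ha}. Second, we treat the prime factors of $k$
in increasing order, so that each has to be compared only with the smaller
ones. No parameter then depends on $x$, and the exceptional sets give way to
four convergent series.

The letters $p$ and $r$ always denote primes, and $t_k$ is the order of $2$
modulo an odd number $k$, with $t_1=1$. We put $\e(z)=\exp(2\pi iz)$.
Constants in $O$ and $\ll$ are absolute. We often use the inequality
$s(u+v)\le s(u)+s(v)$.

\section{From sparse multiples to the sets $\cC_m$}
\label{sec:red}

\begin{lem}\label{lem:red}
If $k$ is odd and $m\ge M(k)$, then $k\in\cC_m$.
\end{lem}

\begin{proof}
As noted in \cite{FILS}, doubling \eqref{eq:Cm} and adding $1$ shows that
$\cC_m\subset\cC_{m+1}$. So we may take $m=M(k)$. Since $1\in\cC_1$, we may
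also assume that $k\ge3$, and then $t=t_k$ satisfies $2\le t<k$.

Let $N$ be the least positive multiple of $k$ with $s(N)=m$. It is odd, since
otherwise we could halve it. It is less than $2^t$, since otherwise we could
replace its leading power $2^j$ by $2^{j-t}$. Thus $N-1$ is a sum of $m-1$
distinct powers of $2$ with exponents below $t$, and
\begin{equation}\label{eq:red}
2^{k+m}-1\equiv 2^{k+m-t}+(N-1)\pmod k .
\end{equation}
This has the form \eqref{eq:Cm} provided that $2^{k+m-t}$ does not occur in
$N-1$, which is clear if $t\le k/2$.

If $t>k/2$, then $t=\phi(k)$, so $2$ is a primitive root modulo $k$. Hence
$k=p^\alpha$, $m=2$ and $N=2^{t/2}+1$. The equality $k+2-t=t/2$ would give
$p^{\alpha-1}(p-3)=4$, that is, $k=7$. This is impossible because $t_7=3$.
\end{proof}

\begin{exa}
For $k=23$ we have $t=11$, $m=3$ and $N=69=2^6+2^2+1$, and \eqref{eq:red}
reads $2^{26}-1\equiv2^{15}+2^6+2^2\pmod{23}$.
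\end{exa}

\section{Sums of powers of $2$ modulo most primes}
\label{sec:primes}

Let $E_p$ be the number of integer solutions of
\[
2^{j_1}+2^{j_2}\equiv2^{j_3}+2^{j_4}\pmod p,\qquad
0\le j_1,j_2,j_3,j_4\le p^{1/3}.
\]
We call $p$ {\em good} if it is odd and
\[
t_p\ge p^{9/20},\qquad E_p\le p^{7/10},
\]
and {\em bad} otherwise. In the next proof, the count of primes with small
order is a classical argument of Erd\H os (see \cite{EM}). The averaging of
$E_p$ over $p$ is the same as that used by Garc\'\i a \cite{Ga} for Fibonacci
numbers.

\begin{lem}\label{lem:bad}
The series $\sum_{p\ {\rm bad}}(\log p)/p$ converges.
\end{lem}

\begin{proof}
By dyadic summation, it suffices to show that $(y/2,y]$ contains
$O(y^{29/30})$ bad primes. Note that a nonzero integer of absolute value at
most $2^u$ has at most $u$ prime factors.

An odd prime $p\le y$ with $t_p<p^{9/20}$ divides $2^t-1$ for some positive
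$t<y^{9/20}$, so there are at most $y^{9/10}$ such primes.

Next, consider the $O(y^{4/3})$ quadruples with entries in $[0,y^{1/3}]$. The
integer $2^{j_1}+2^{j_2}-2^{j_3}-2^{j_4}$ vanishes only for the $O(y^{2/3})$
quadruples with $\{j_1,j_2\}=\{j_3,j_4\}$. Otherwise it has $O(y^{1/3})$
prime factors. Therefore
\[
\sum_{p\le y}E_p\ll y^{2/3}\cdot y+y^{4/3}\cdot y^{1/3}\ll y^{5/3},
\]
and only $O(y^{5/3-7/10})=O(y^{29/30})$ primes in $(y/2,y]$ have
$E_p>p^{7/10}$.
\end{proof}

We now use the standard passage from a fourth moment to a pointwise bound for
exponential sums over a subgroup (compare \cite{HBK}).

\begin{lem}\label{lem:solve}
Let $p$ be good, let $D\le p^{1/120}$ be a positive integer, and let $H$ be
the group generated by $2^D$ modulo $p$. If $u_1,\ldots,u_{96}$ are integers
not divisible by $p$, then
\begin{equation}\label{eq:diag}
u_1h_1+\cdots+u_{96}h_{96}\equiv0\pmod p
\end{equation}
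has a solution with $h_1,\ldots,h_{96}\in H$.
\end{lem}

\begin{proof}
Let $J$ be the set of multiples of $D$ in $[0,p^{1/3}]$. Then
$\#J\ge p^{1/3}/D$ and $\#H\ge t_p/D\ge p^{9/20}/D$. Put
\[
S(a)=\frac1{\#H}\sum_{h\in H}\e(ah/p),\qquad
F(a)=\frac1{\#J}\sum_{j\in J}\e(a2^j/p).
\]
Since $2^jH=H$ for $j\in J$, the number $S(a)$ is the mean of $F(ah)$ over
$h\in H$. If $p\nmid a$, the residues $ah$ are distinct, so H\"older's
inequality and orthogonality give
\[
|S(a)|^4\le\frac1{\#H}\sum_{b=0}^{p-1}|F(b)|^4
\le\frac{pE_p}{\#H\,(\#J)^4}
\le D^5p^{-1/12}\le p^{-1/24},
\]
because $1+\frac7{10}-\frac9{20}-\frac43=-\frac1{12}$. Thus
$|S(a)|\le p^{-1/96}$, and the proportion of tuples in $H^{96}$ that satisfy
\eqref{eq:diag} is
\[
\frac1p\sum_{a=0}^{p-1}S(au_1)\cdots S(au_{96})
\ge\frac1p\Bigl(1-\frac{p-1}{p}\Bigr)>0.\qedhere
\]
\end{proof}

\section{$M(k)$ is bounded on average}
\label{sec:mean}

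\begin{thm}\label{thm:mean}
For all $x\ge1$, we have $\displaystyle\sum_{k\le x}M(k)\ll x$.
\end{thm}

\begin{proof}
Fix $p_0$ such that $(\log p)^{4\sqrt{\log p}}\le p^{1/120}$ for all $p>p_0$.
Call a prime factor $p$ of $k$ {\em regular} if
\begin{enumerate}
\item[$(a)$] $p^2\nmid k$;
\item[$(b)$] $p$ is good and $p>p_0$;
\item[$(c)$] at most $\sqrt{\log p}$ primes $r<p$ divide $k$;
\item[$(d)$] $\gcd(p-1,r-1)\le(\log p)^4$ for every prime $r<p$ dividing $k$.
\end{enumerate}
Write $k=\ell_kn$, where $n$ is the product of the regular prime factors of
$k$.

We claim that $n$ divides a sum $2^{j_1}+\cdots+2^{j_{96}}$ with nonnegative
exponents, not necessarily distinct. We start with all $j_i=0$ and take the
regular primes in increasing order. Let $p$ be the next one, and suppose that
the sum is divisible by the product $n'$ of the earlier ones. By $(b)$, $(c)$
and $(d)$,
\[
D=\gcd(p-1,\phi(n'))\le\prod_{r\mid n'}\gcd(p-1,r-1)
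\le(\log p)^{4\sqrt{\log p}}\le p^{1/120}.
\]
The numbers $2^D$ and $2^{\phi(n')}$ generate the same group modulo $p$. So
Lemma~\ref{lem:solve}, with $u_i=2^{j_i}$, gives integers $y_i\ge0$ such that
\[
\sum_{i=1}^{96}2^{j_i+y_i\phi(n')}\equiv0\pmod p.
\]
By Euler's theorem the new sum is still divisible by $n'$, and hence by
$n'p$. This proves the claim. Multiplying the final sum by $\ell_k$ gives a
multiple of $k$, so
\[
M(k)\le96\,s(\ell_k)\ll1+\log\ell_k .
\]

It remains to show that $\sum_{k\le x}\log\ell_k\ll x$. Here $\log\ell_k$ is
the sum of $\alpha\log p$ over the prime powers $p^\alpha\,\|\,k$ with $p$
not regular. The primes failing $(a)$ contribute in total at most
\[
x\sum_p\sum_{\alpha\ge2}\frac{\alpha\log p}{p^\alpha}\ll x.
\]
In the remaining terms $\alpha=1$. By Lemma~\ref{lem:bad}, the primes failing
$(b)$ contribute at most
\[
x\sum_{p\ {\rm bad\ or}\ p\le p_0}\frac{\log p}{p}\ll x.
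\]

For $(c)$, let $\omega_p(k)$ be the number of primes $r<p$ dividing $k$. Then
$2^{\omega_p(k)}$ counts the squarefree divisors of $k$ composed of such
primes. By \eqref{eq:mertens},
\[
\sum_{k\le x,\ p\mid k}2^{\omega_p(k)}
\le\frac xp\prod_{r<p}\Bigl(1+\frac1r\Bigr)\ll\frac{x\log p}{p}.
\]
Hence the primes failing $(c)$ contribute
\[
\ll x\sum_p\frac{(\log p)^2}{p\,2^{\sqrt{\log p}}}
\ll x\sum_{u\ge2}\frac1{u(\log u)^2}\ll x.
\]

Finally, suppose that $r<p$ and $d=\gcd(p-1,r-1)>(\log p)^4$. Then
$\log p<d^{1/4}$, and $p=1+du$, $r=1+dv$ with $1\le u,v\le\exp(d^{1/4})$. At
most $x/(d^2uv)$ integers $k\le x$ are divisible by $pr$. So the primes
failing $(d)$ contribute at most
\[
x\sum_{d\ge1}\frac{d^{1/4}}{d^2}
\Biggl(\sum_{u\le\exp(d^{1/4})}\frac1u\Biggr)^{2}
\ll x\sum_{d\ge1}\frac1{d^{5/4}}\ll x.\qedhere
\]
\end{proof}

\section{Most odd integers lie in $\cC_m$}
\label{sec:main}

\begin{thm}\label{thm:main}
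Uniformly for $x\ge1$ and integers $m\ge1$,
\[
\#\{k\le x:\ k\ {\rm odd},\ k\notin\cC_m\}\ll\frac xm .
\]
Moreover, for large $x$, all but $O(x/\log\log x)$ odd $k\le x$ belong to
$\cC_{m(k)}$. In particular, the odd $k$ with $k\in\cC_{m(k)}$ have
asymptotic density $1/2$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:red}, an odd $k\notin\cC_m$ has $M(k)>m$. By
Theorem~\ref{thm:mean}, this happens for $O(x/m)$ integers $k\le x$.
Likewise, if $x$ is large and $k>\sqrt x$ is odd and outside $\cC_{m(k)}$,
then $M(k)>m(k)\ge\log\log x$. This happens for $O(x/\log\log x)$ integers
$k\le x$.
\end{proof}

\begin{rem}
The lower density of $\cC_m$ is thus $1/2-O(1/m)$. This disproves the
conjecture, made at the end of Section~5 of \cite{FILS}, that every $\cC_m$
has density zero. Theorem~\ref{thm:mean} proves the boundedness conjectured
in \cite{ILM}, but does not show that the mean of $M(k)$ converges.
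\end{rem}

Corollary~12 of \cite{FILS} bounds the mean of $c_k/2^k$ over odd $k\le x$ by
$O(1/\log\log\log x)$, and even $k$ are left there for later work. We can
treat both at once.

\begin{cor}
For all $x\ge2$, we have
$\displaystyle\frac1x\sum_{k\le x}\frac{c_k}{2^k}\ll\frac1{\log x}$.
\end{cor}

\begin{proof}
Write $k=2^\mu k'$ with $k'$ odd, and put $m=M(k)=M(k')$. We claim that
$a_k<2^{k+m+\mu}$. For odd $k$ this follows from Lemma~\ref{lem:red}. For
even $k$ we have $t=t_{k'}\le k/2$. As in the proof of that lemma, $k'$ has
an odd positive multiple $N<2^t$ with $s(N)=m$. Then
\[
2^\mu\bigl(2^{k+m}-1-2^{k+m-t}-(N-1)\bigr)
\]
is a multiple of $k$ with $k$ binary ones, which proves the claim.

It follows that $c_k/2^k<2^{M(k)}/k'\le2^{s(k')}/k'\le2$. By
Theorem~\ref{thm:mean}, only $O(x/\log x)$ integers $k\le x$ have
$2^{M(k)}>\sqrt x$. The others contribute at most
$\sqrt x\sum_{k\le x}1/k'\ll\sqrt x\,(\log x)^2$ to the sum.
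\end{proof}

\section{Bounds for $a_k$ in an arbitrary base}
\label{sec:all}

We now allow any base $q\ge2$. The number $a_k$ always exists, since we may
add $k$ distinct powers of $q$ taken from one residue class modulo $k$. To
bound it, we use the well-known identity
\begin{equation}\label{eq:compl}
s_q\bigl(k(q^v-1)\bigr)=v(q-1)\qquad(1\le k\le q^v).
\end{equation}
It holds because $k(q^v-1)=(k-1)q^v+\bigl(q^v-1-(k-1)\bigr)$ consists of two
blocks of $v$ digits, and corresponding digits add up to $q-1$.

\begin{prop}
If $q=2$, then $a_k\le k(2^k-1)$ for all $k$. For each $q\ge2$, we have
$a_k\le k^2q^{1+k/(q-1)}$ for all sufficiently large $k$.
\end{prop}

\begin{proof}
The first bound is \eqref{eq:compl} with $v=k$. For the second, put
$v=(k-s_q(k))/(q-1)$. This is an integer, and $q^v\ge k$ once $k$ is large in
terms of $q$. Choose $L$ with $k<q^L\le qk$. Then $k(q^v-1)q^L+k$ is a
multiple of $k$ with digit sum $v(q-1)+s_q(k)=k$, and it is at most
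$kq^{v+L}\le k^2q^{1+k/(q-1)}$.
\end{proof}

The first bound implies the upper bound in Corollary~4 of \cite{FILS}. The
second, together with the existence of $a_k$ for small $k$, gives
$a_k\le\exp(ck)$ with $c$ depending only on $q$, which is Theorem~17 there.

\end{document}
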